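\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Bh}{\mathrm{Bh}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\med}{\operatorname{med}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
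\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}

\title{Equivalence and optimal estimation of Gaussian CARMA random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the Hellinger distance between two Gaussian random fields with rational spectral densities and exponentially decaying covariances, observed on a cube in $\R^d$ or $\Z^d$. The densities may be matrix-valued, may vanish, and may decay at different speeds in different directions. The formula gives an explicit necessary and sufficient condition for equivalence on a bounded window, which extends the classical theorem for rational spectra from the line to every dimension. For lattice models with mutually comparable denominators we then show that maximum likelihood attains every uniformly attainable rate, for every functional and in every sampling regime. Finally, we find out exactly which parameters of a causal CARMA random field are determined by one window, and we prove asymptotic normality and efficiency under infill sampling.
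\end{abstract}

\section{Introduction}

Continuous-time autoregressive moving average (CARMA) processes are the standard models with a rational spectral density on the line (see Brockwell \cite{Br}). Random field versions have been proposed by Brockwell and Matsuda \cite{BM}, Pham \cite{Ph} and Berger \cite{Be}. Kl\"uppelberg and Pham \cite{KP} estimate the causal version from its variogram, on a lattice with fixed mesh and growing size. Spatial data, including their map of the cosmic microwave background, often consist of a single finely resolved window. One then wants to know which parameters the window determines, and how accurately they can be estimated. This article answers both questions for Gaussian fields, without tying the answer to the causal model or to one asymptotic regime.

The causal CARMA random field is
\begin{equation}\label{causal}
Y(t)=\int_{-\infty}^{t_1}\cdots\int_{-\infty}^{t_d} b^\top\ee^{A_1(t_1-s_1)}\cdots\ee^{A_d(t_d-s_d)}e_p\,\Lambda(\dd s),\quad t\in\R^d,
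\end{equation}
with companion matrices $A_i$ and a noise $\Lambda$. It shows the typical difficulties of rational spectra for $d\ge2$. Its spectral density decays more slowly along the axes than elsewhere, and it can degenerate along unbounded hypersurfaces.

On the line, two scalar Gaussian processes with rational spectral densities $f_0,f_1$ are equivalent on an interval if and only if $f_1/f_0\to1$ at infinity. This goes back to Feldman, H\'ajek and Pisarenko (see \cite{Fe,Ha,Pi} and Chapter~III of \cite{IR}). For fields, Skorokhod and Yadrenko \cite{SY} showed that square integrability of $f_1/f_0-1$ is sufficient if $f_0$ is regular enough, and Krasnitskii \cite{Kr} gave converses under a sign condition. Sufficient conditions for vector fields whose spectral density is comparable to a diagonal matrix are due to Bachoc et al.\ \cite{Ba} and Datta and Stein \cite{DS}. The most complete theory known to us is that of Castruccio \cite{Ca1,Ca2}. It settles identification and efficient estimation for scalar densities that are comparable to $(1+|\om|)^{-2\beta}$ and have a power-law expansion. It excludes direction-dependent smoothness, and hence \eqref{causal}. Particular separable models were treated through their explicit likelihoods by Ying \cite{Yi} and Loh \cite{Lo}. For growing windows, the classical theory of Guyon \cite{Gu} and Dahlhaus and K\"unsch \cite{DK} requires a spectral density bounded away from zero.

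Our main result needs no ellipticity, positivity or sign condition. Let the fields be observed on a cube of side $T$, and cut the frequency domain into cubes $Q$ of side $2\pi/T$. Theorem~\ref{main} states that the Hellinger distance between the two laws satisfies
\begin{equation}\label{formula}
\Hel^2\asymp\min\Big\{1,\sum_Q(\med_Q\chi)^2\Big\},\qquad
\chi=\big\|(f_0+f_1)^{-1/2}(f_1-f_0)(f_0+f_1)^{-1/2}\big\|_2,
\end{equation}
where $\med_Q$ is the median over $Q$. The constants depend only on the dimensions, the degrees, and an upper bound for the ratio of correlation length to $T$. The laws are equivalent exactly when the sum is finite, and Corollary~\ref{equiv} turns this into an integral test on polynomials.

The uniformity of \eqref{formula} leads to a finite-sample theory of estimation. Theorem~\ref{mle} bounds the Bhattacharyya distance between the maximum likelihood estimator and the truth by a random variable with a fixed exponential tail. The bound does not depend on the mesh, the window or the true parameter, and no identifiability is assumed. It implies that no estimator of any functional has a better uniform rate.

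For the model \eqref{causal} we make everything explicit. If $d\ge3$, one window determines all parameters. If $d=2$, only the phase of the moving average polynomial can be lost, and the parity of the difference of the two orders decides how much of it survives. From $N^d$ points in a fixed window, the leading coefficient is estimated at rate $N^{-d/2}$ and the other parameters at rate $N^{-(d-1)/2}$. The lowest order is the Ornstein--Uhlenbeck sheet of \cite{Yi}.

Several tools are borrowed. Our upper bound refines the pointwise estimate behind \cite{SY} by an argument of Logvinenko--Sereda type \cite{LS}. Localized test functions are used for lower bounds in \cite{Ca1}, and the polynomial weights are those of H\"ormander \cite{Ho}. The likelihood analysis follows the entropy method of Birg\'e \cite{Bi} and Wong and Shen \cite{WS}. We do not treat non-Gaussian noise or non-rational spectra, so our results complement those of \cite{Ca1,Ca2} and do not contain them.

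Section~\ref{s2} introduces the models. Formula \eqref{formula} is proved in Section~\ref{s3}, and Section~\ref{s4} deals with maximum likelihood. Section~\ref{s5} contains the application to \eqref{causal}.

As for notation, $|\om|$ is the maximum norm on $\R^d$ or the corresponding distance to $0$ on the torus. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $A^*$ for the adjoint, and $\|P\|_Q=\sup_Q|P|$. The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

\section{Preliminaries}\label{s2}

We treat two cases side by side. In the \emph{continuous case}, fields are indexed by $\R^d$ and the frequency domain is $\Gamma=\R^d$. A polynomial of degree $n$ is then an algebraic polynomial with complex coefficients and degree at most $n$ in each variable. In the \emph{lattice case}, fields are indexed by $\Z^d$ and $\Gamma=(\R/2\pi\Z)^d$. A polynomial of degree $n$ is then a trigonometric polynomial with frequencies in $[-n,n]^d$.

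\begin{Definition}\label{def}
Let $n\ge1$ and $\ell>0$. The class $\mathcal R(n,\ell)$ consists of all $f=V/D$ with $f(-\om)=\overline{f(\om)}$ such that
\begin{itemize}
\item $V$ is an $r\times r$ matrix polynomial of degree $n$, positive semidefinite on $\Gamma$, with $\det V\not\equiv0$;
\item $D$ is a scalar polynomial of degree $n$ with $D>0$ and $|\partial_iD|\le\ell D$ on $\Gamma$ for $i=1,\dots,d$.
\end{itemize}
A \emph{Gaussian CARMA random field} is a centered stationary Gaussian field $Y$ with values in $\R^r$ and covariance $\gamma(t)=\E[Y(t)Y(0)^\top]=\int_\Gamma\ee^{\ii\om\cdot t}f(\om)\,\dd\om$ for such an $f$. If $f$ is not integrable, $Y$ is understood as a generalized field.
\end{Definition}

\begin{Remark}
Every rational spectral density with $\det f\not\equiv0$ and $\|\gamma(t)\|\le C\ee^{-\delta|t|}$ belongs to some $\mathcal R(n,\ell)$. Indeed, $f$ extends holomorphically to the tube $\sum_i|\mathrm{Im}\,\om_i|<\delta$. The denominator of an entry in lowest terms has no zero there, because an irreducible factor with such a zero would also divide the numerator. Let $D$ be the squared modulus of the product of these denominators. Factorizing it on coordinate lines gives $|\partial_i\log D|\le Cn/\delta$ in the continuous case and $|\partial_i\log D|\le Cn(1+1/\delta)$ in the lattice case. Thus $\ell$ plays the role of a correlation length.
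\end{Remark}

The window is $(0,T)^d$ in the continuous case and $\{1,\dots,T\}^d$ in the lattice case. We observe $Y(\varphi)=\int\varphi(t)^*Y(t)\,\dd t$ for all smooth $\C^r$-valued $\varphi$ with compact support in the window, with sums in place of integrals on the lattice. Let $\P_f$ be the law of these observations. For integrable $f$ they carry the same information as the values of $Y$ in the window, by mean-square continuity.

Let $\mathcal F_T$ be the space of Fourier transforms $F(\om)=\int\varphi(t)\ee^{-\ii\om\cdot t}\dd t$ of the test functions. The covariance of two observations is $\langle F,G\rangle_f=\int F^*fG$, and we denote the completion of $\mathcal F_T$ by $\mathcal H_f$. For a Hermitian rational matrix function $g$, let $K[g;f]$ be the operator on $\mathcal H_f$ with
\[
\langle F,K[g;f]G\rangle_f=\int_\Gamma F^*gG,\quad F,G\in\mathcal F_T .
\]
Its norms are taken to be infinite if this form is unbounded. The Bhattacharyya and Hellinger distances are
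\[
\Bh(f_0,f_1)=-\log\int\sqrt{\dd\P_{f_0}\,\dd\P_{f_1}},\qquad \Hel^2(f_0,f_1)=1-\ee^{-\Bh(f_0,f_1)} .
\]
We use the Feldman--H\'ajek theorem in the following form.

\begin{Lemma}\label{FH}
Let $f_0,f_1\in\mathcal R(n,\ell)$ and $K=K[f_1-f_0;f_0+f_1]$. If $\|K\|_2=\infty$, then $\P_{f_0}$ and $\P_{f_1}$ are orthogonal. Otherwise they are equivalent, and
\begin{equation}\label{Bh}
\Bh(f_0,f_1)=-\tfrac14\sum_j\log(1-k_j^2),
\end{equation}
where $k_j$ are the eigenvalues of $K$.
\end{Lemma}
\begin{proof}
On $\mathcal H_{f_0+f_1}\subset L^2(f_0+f_1)$ the two covariance operators are $(I\mp K)/2$. They are injective, since $f_0$ and $f_1$ are positive definite almost everywhere. Let $\|K\|_2<\infty$. In a real eigenbasis the laws are the products of $\mathcal N(0,(1\mp k_j)/2)$ with $|k_j|<1$. This gives \eqref{Bh}, and Kakutani's theorem gives equivalence. If $\|K\|_2=\infty$, then \eqref{Bh} for finite-dimensional marginals shows that $\Bh=\infty$.
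\end{proof}

\section{The distance between two CARMA random fields}\label{s3}

Partition $\Gamma$ into cubes $Q$ of side $2\pi/T$ with corners in $(2\pi/T)\Z^d$. We call them \emph{cells} and write $\om_Q$ for their centers. Throughout this section we assume
\begin{equation}\label{standing}
\ell\le LT,\qquad\text{and in the lattice case } T\ge T_0,
\end{equation}
where $L$ is fixed and $T_0$ is a sufficiently large multiple of $rn$. In Sections~\ref{s3} and \ref{s4}, constants depend only on $d,r,n,L$ and on the indicated parameters. We start with two estimates on cells.

\begin{Lemma}\label{poly}
Let $P$ be a scalar polynomial of degree $n$ and $\kappa=2nd$. For every cell $Q$:
\begin{enumerate}
\item[(a)] $|P(\om)|\le C(1+T|\om-\om_Q|)^\kappa\|P\|_Q$ for all $\om\in\Gamma$.
\item[(b)] For each $\eps>0$ there is $c_\eps>0$ such that $|P|\ge c_\eps\|P\|_Q$ on $Q$ outside a set of measure $\eps\Leb(Q)$.
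\end{enumerate}
\end{Lemma}
\begin{proof}
In the continuous case, map $Q$ affinely onto $[-1,1]^d$. Then (a) is the equivalence of norms in finite dimensions. If (b) failed, compactness would give a polynomial of norm one that vanishes on a set of positive measure.

In the lattice case put $x=\om-\om_Q\in[-\pi,\pi]^d$ and $y_i=\tan(x_i/2)/\tan(\pi/2T)$. Then
\[
P(\om)=P_1(y)\prod_i\cos^{2n}(x_i/2)
\]
with an algebraic polynomial $P_1$ of degree $2n$. The map $x\mapsto y$ takes $Q$ onto $[-1,1]^d$ with a Jacobian comparable to $T^d$, and the cosines are at least $2^{-1/2}$ on $Q$. This proves (b). Part (a) follows from $\cos(x_i/2)(1+|y_i|)\le1+T|x_i|$.
\end{proof}

By \eqref{standing}, a denominator $D$ varies only by a bounded factor on each cell. Applying (a) in both directions gives
\begin{equation}\label{moderate}
c(1+T|\om-\om_Q|)^{-\kappa}\le D(\om)/D(\om_Q)\le C(1+T|\om-\om_Q|)^{\kappa},\quad\om\in\Gamma.
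\end{equation}
Let $\mathcal E_T$ be the space of Schwartz functions with Fourier transform supported in $[-2T,2T]^d$. In the lattice case, let it be the space of polynomials of degree $2T$. If $F,G\in\mathcal F_T$ and $B$ is a matrix polynomial of degree $n$, then $F^*BG\in\mathcal E_T$.

\begin{Lemma}\label{bern}
Every $\Phi\in\mathcal E_T$ satisfies $\sum_Q\Leb(Q)\|\Phi\|_Q/D(\om_Q)\le C\int_\Gamma|\Phi|/D$.
\end{Lemma}
\begin{proof}
Take a Schwartz function $k$ whose Fourier transform is $1$ on $[-2,2]^d$. Then $\Phi=\Phi*k_T$ with $k_T=T^dk(T\,\cdot)$, periodized in the lattice case. We have $|k_T(\om)|\le CT^d(1+T|\om|)^{-\kappa-d-1}$. By \eqref{moderate}, the term belonging to $Q$ is at most $C\int(1+T|\om-\om_Q|)^{-d-1}|\Phi(\om)|/D(\om)\,\dd\om$. Now sum over $Q$.
\end{proof}

For $f\in\mathcal R(n,\ell)$ and Hermitian $g$ we define, almost everywhere and for each cell respectively,
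\[
\chi[g;f]=\|f^{-1/2}gf^{-1/2}\|_2,\qquad
\med_Q\chi=\inf\{s\ge0:\Leb(Q\cap\{\chi>s\})\le\Leb(Q)/2\}.
\]
The medians can be read off from scalar polynomials. Let $d_0=1$, and let $d_1,\dots,d_r$ be the leading principal minors of $V$. Let $u_j$ be the last column of the adjugate of the leading $j\times j$ block of $V$, padded with zeros. Then $u_j^*Vu_k=0$ for $j\ne k$. For $g=B/D$ we put
\begin{equation}\label{beta}
v_j=u_j^*Vu_j=d_{j-1}d_j,\qquad y_{jk}=u_j^*Bu_k,\qquad
\beta_Q=\max_{j,k}\frac{\|y_{jk}\|_Q}{(\|v_j\|_Q\|v_k\|_Q)^{1/2}} .
\end{equation}
The next result is the core of the article.

\begin{Proposition}\label{key}
Let $f=V/D\in\mathcal R(n,\ell)$ and $g=B/D$, where $B$ is a Hermitian matrix polynomial of degree $n$. Put $K=K[g;f]$ and $\mu_Q=\med_Q\chi[g;f]$. Under \eqref{standing},
\[
\mu_Q\asymp\beta_Q,\qquad \|K\|\le C\sup_Q\mu_Q,\qquad \|K\|_2^2\asymp\sum_Q\mu_Q^2 .
\]
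\end{Proposition}
\begin{proof}
The vectors $V^{1/2}u_j/\sqrt{v_j}$ form an orthonormal basis of $\C^r$ for almost every $\om$. Hence
\[
\chi^2=\sum_{j,k}\frac{|y_{jk}|^2}{v_jv_k}.
\]
The polynomials $v_j$ and $y_{jk}$ have degree $2rn$. Lemma~\ref{poly}(b) for the maximizing $y_{jk}$ shows that $\chi\ge c\beta_Q$ on three quarters of $Q$. The same lemma for the $v_j$ shows that
\begin{equation}\label{good}
\chi\le C_\eps\beta_Q\ \text{ on a set } E_Q\subset Q\ \text{ with }\ \Leb(Q\setminus E_Q)\le\eps\Leb(Q).
\end{equation}
Thus $\mu_Q\asymp\beta_Q$.

\emph{Upper bounds.} Let $E=\bigcup_QE_Q$. By Lemma~\ref{bern}, $\int_{\Gamma\setminus E}|\Phi|/D\le C\eps\int_\Gamma|\Phi|/D$ for all $\Phi\in\mathcal E_T$. Fix $\eps$ with $C\eps\le1/2$. Then $|\int_\Gamma\Phi/D|\le2\int_E|\Phi|/D$. The Hahn--Banach theorem provides a function $\rho$ that vanishes off $E$, has $|\rho|\le2$, and satisfies
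\[
\int_\Gamma\Phi/D=\int_\Gamma\rho\,\Phi/D\quad\text{for all }\Phi\in\mathcal E_T .
\]
Taking $\Phi=F^*BG$, we obtain
\[
\langle F,KG\rangle_f=\int_\Gamma(f^{1/2}F)^*M(f^{1/2}G),\qquad M=\rho f^{-1/2}gf^{-1/2}.
\]
By \eqref{good}, $\|M\|_2\le C\beta_Q$ on $Q$. This proves the bound for $\|K\|$.

Let $F_1,\dots,F_N\in\mathcal F_T$ be orthonormal in $\mathcal H_f$, and let $\Psi(\om)$ be the matrix with columns $f^{1/2}F_j(\om)$. A linear combination $F$ of the $F_j$ with a unit coefficient vector has $\int F^*VF/D=1$. Lemma~\ref{bern} with $\Phi=F^*VF$ gives $F^*fF\le CT^d$ everywhere, so $\|\Psi(\om)\|^2\le CT^d$. By Bessel's inequality in $L^2(\Gamma;\C^r)$,
\[
\sum_{i,j}|\langle F_i,KF_j\rangle_f|^2\le\int_\Gamma\|M\Psi\|_2^2\le CT^d\int_\Gamma\|M\|_2^2\le C\sum_Q\beta_Q^2 .
\]

\emph{Lower bound.} We may assume that $K$ is bounded. By stationarity we may also translate the window so that it contains all indices in $[-T/3,T/3]^d$. Fix a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-\pi,\pi]^d$ and Fourier transform supported in $[-1/6,1/6]^d$. Let $\phi_Q=\phi(T(\cdot-\om_Q))$, periodized in the lattice case. For each cell with $\beta_Q>0$ choose $j,k$ attaining the maximum in \eqref{beta}, and set
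\[
F_Q=\Big(\frac{T^dD(\om_Q)}{\|v_j\|_Q}\Big)^{1/2}\frac{y_{jk}}{\|y_{jk}\|_Q}\,\phi_Qu_j,\qquad
G_Q=\Big(\frac{T^dD(\om_Q)}{\|v_k\|_Q}\Big)^{1/2}\phi_Qu_k .
\]
Both belong to $\mathcal F_T$. In the lattice case this holds because the polynomial factors have degree $3rn\le T/6$. The function
\[
F_Q^*gG_Q=T^d\,\frac{D(\om_Q)}{D}\,\phi_Q^2\,\frac{|y_{jk}|^2}{\|y_{jk}\|_Q^2}\,\beta_Q
\]
is nonnegative on $\Gamma$. Integrating it over $Q$ and using Lemma~\ref{poly}(b), we get $\langle F_Q,KG_Q\rangle_f\ge c\beta_Q$.

By Lemma~\ref{poly}(a), \eqref{moderate} and the decay of $\phi$,
\[
\|f^{1/2}F_Q(\om)\|+\|f^{1/2}G_Q(\om)\|\le CT^{d/2}(1+T|\om-\om_Q|)^{-d-1}.
\]
Therefore $\langle F_Q,F_Q\rangle_f\le C$ and $|\langle G_Q,G_{Q'}\rangle_f|\le C(1+T|\om_Q-\om_{Q'}|)^{-d-1}$. By Schur's test, the map $U:(x_Q)\mapsto\sum x_QG_Q$ from $\ell^2$ to $\mathcal H_f$ has norm at most $C$. We conclude that
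\[
\sum_Q\beta_Q^2\le C\sum_Q\langle KG_Q,KG_Q\rangle_f=C\|KU\|_2^2\le C\|K\|_2^2 .\qedhere
\]
\end{proof}

The common denominator is no restriction. If $g$ has another denominator of the kind allowed in Definition~\ref{def}, we use the product of the two. This changes $n$ and $\ell$ by bounded factors and leaves $\chi$ unchanged.

\begin{Theorem}\label{main}
Let $f_0,f_1\in\mathcal R(n,\ell)$, assume \eqref{standing}, and put
\[
\mathcal I_T(f_0,f_1)=\sum_Q\big(\med_Q\chi[f_1-f_0;f_0+f_1]\big)^2 .
\]
Then
\[
\Hel^2(f_0,f_1)\asymp\min\{1,\mathcal I_T(f_0,f_1)\}\qquad\text{and}\qquad\Bh(f_0,f_1)\ge c\,\mathcal I_T(f_0,f_1),
\]
with constants depending only on $d,r,n,L$. The laws $\P_{f_0}$ and $\P_{f_1}$ are equivalent if $\mathcal I_T(f_0,f_1)<\infty$, and orthogonal otherwise.
\end{Theorem}
\begin{proof}
We have $f_0+f_1\in\mathcal R(2n,2\ell)$. By Proposition~\ref{key}, the operator $K$ of Lemma~\ref{FH} satisfies $\|K\|_2^2\asymp\mathcal I_T$. Equation \eqref{Bh} gives $\Bh\ge\|K\|_2^2/4$ in all cases, and $\Bh\le\|K\|_2^2/3$ if $\|K\|_2\le1/2$.
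\end{proof}

In the continuous case the criterion does not depend on the window. We express it through H\"ormander's function $\widetilde P=\sum_\alpha|\partial^\alpha P|$.

\begin{Corollary}\label{equiv}
In the continuous case, let $f_0+f_1=V/D$ and $f_1-f_0=B/D$, where $f_0,f_1\in\mathcal R(n,\ell)$. Define $v_j,y_{jk}$ by \eqref{beta}. If
\begin{equation}\label{test}
\sum_{j,k}\int_{\R^d}\frac{\widetilde y_{jk}(\om)^2}{\widetilde v_j(\om)\,\widetilde v_k(\om)}\,\dd\om<\infty,
\end{equation}
then the two fields are equivalent on every bounded open set. Otherwise they are orthogonal on every nonempty open set. For $r=1$ the condition reads $\widetilde B/\widetilde V\in L^2(\R^d)$.
\end{Corollary}
\begin{proof}
Fix $T>0$ and take $L=\ell/T$. Equivalence of norms gives $\|P\|_Q\asymp\widetilde P(\om)$ for $\om\in Q$, with constants depending on $T$. So for every $T$, \eqref{test} holds if and only if $\sum\beta_Q^2<\infty$. Now apply Theorem~\ref{main} to a cube containing the given set, or contained in it.
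\end{proof}

\begin{Example}
\begin{enumerate}
\item For $d=r=1$, condition \eqref{test} says that $\deg B<\deg V$, that is, $f_1/f_0\to1$. This is the classical theorem.
\item The medians cannot be replaced by mean squares. Let $d=2$ and
\[
f_j(\om)=\frac{1+j+\om_1^2\om_2^2}{(1+\om_1^2)^2(1+\om_2^2)^2},\quad j=0,1 .
\]
Then $\chi=1/(3+2\om_1^2\om_2^2)$ is not square integrable outside any compact set, so the condition of \cite{SY} fails. But $\widetilde B/\widetilde V\asymp(1+|\om_1|)^{-2}(1+|\om_2|)^{-2}$, and the fields are equivalent.
\item The constants in Theorem~\ref{main} must depend on $L$. Let $d=T=1$, $f_0=(1+\om^2)^{-1}$ and $f_1=f_0+\eps^3(\eps^2+\om^2)^{-2}$. Then $\mathcal I_T\to0$ as $\eps\to0$, although the variances differ by $\pi/2$.
\end{enumerate}
\end{Example}

\section{Estimation of CARMA random fields}\label{s4}

We now work in the lattice case and write $N$ for the side length $T$. The statistical model is an arbitrary set $\mathcal M$ of spectral densities, subject to the following condition.

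\begin{Assumption}\label{A}
$\mathcal M\subset\mathcal R(n,\ell)$ with $\ell\le LN$. The representations $f=V_f/D_f$ can be chosen such that $D_f\le LD_{f'}$ for all $f,f'\in\mathcal M$.
\end{Assumption}

Nothing is required of the numerators. Lemma~\ref{sampled} below verifies the assumption for sampled causal CARMA fields, uniformly in the mesh. We always take $N\ge N_0$, with $N_0$ depending only on $d,r,n,L$.

Fix the true density $f_0\in\mathcal M$. Let $\Sigma_f$ be the covariance matrix of the data, which is positive definite, and put $S_f=\Sigma_{f_0}^{-1/2}\Sigma_f\Sigma_{f_0}^{-1/2}$. In suitable orthonormal coordinates, $S_f=K[f;f_0]$. If $\lambda_j$ are the eigenvalues of $S_f$, then \eqref{Bh} becomes
\begin{equation}\label{psi}
\Bh(f,f_0)=\frac14\sum_j\psi(\lambda_j),\qquad\psi(\lambda)=\log\frac{(1+\lambda)^2}{4\lambda}\ge\Big(\frac{\lambda-1}{\lambda+1}\Big)^2 .
\end{equation}
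Our first lemma shows that an extreme eigenvalue cannot occur alone.

\begin{Lemma}\label{extreme}
Let $\lambda_*=\max\{\|S_f\|,\|S_f^{-1}\|\}$ and $x=\Bh(f,f_0)$. Then
\[
\log\lambda_*\le C\big(1+\log(1+x)+x/N^d\big).
\]
\end{Lemma}
\begin{proof}
By symmetry in $f$ and $f_0$ we may assume $\lambda_*=\|S_f\|$. We may also assume that $\lambda_*$ exceeds a large constant. Apply Proposition~\ref{key} to $K[f;f_0]$. Since $f\ge0$, we have $|y_{jk}|^2\le y_{jj}y_{kk}$. Hence there are a cell $Q_0$ and an index $j$ with $\|y_{jj}\|_{Q_0}\ge c\lambda_*\|v_j\|_{Q_0}$.

Let $\kappa$ be the exponent of Lemma~\ref{poly}(a) for these polynomials. On every cell with $N|\om_Q-\om_{Q_0}|\le\lambda_*^{1/(8\kappa)}$ we then have $\|y_{jj}\|_Q\ge c\lambda_*^{3/4}\|v_j\|_Q$. Put $s=\lambda_*^{1/2}$. By Lemma~\ref{poly}(b), $y_{jj}\ge3sv_j$ on three quarters of each such cell. At these points
\[
\chi[f-f_0;sf_0+f]\ge\frac{y_{jj}-v_j}{sv_j+y_{jj}}\ge\frac12 .
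\]
We count the cells and apply Proposition~\ref{key} again, now with reference density $sf_0+f$. The result is
\[
\sum_j\Big(\frac{\lambda_j-1}{s+\lambda_j}\Big)^2\ge c\min\{N,\lambda_*^{1/(8\kappa)}\}^d .
\]
For $s\ge256$, each summand is at most $4\psi(\lambda_j)/\log s$. If $\lambda_j\le\sqrt s$, it is even at most $4\psi(\lambda_j)/s$ by \eqref{psi}. If $\lambda_j>\sqrt s$, it is at most $1$, while $\psi(\lambda_j)\ge\log(\lambda_j/4)\ge\frac14\log s$. Therefore $x\ge c\log\lambda_*\,\min\{N,\lambda_*^{1/(8\kappa)}\}^d$, and the claim follows.
\end{proof}

\begin{Lemma}\label{entropy}
There is $k=k(d,r,n)$ such that for all $R\ge1\ge\eps>0$ the following holds. Every subset of $\{S_f:f\in\mathcal M,\ \|S_f-I\|_2\le R\}$ that is $\eps$-separated in $\|\cdot\|_2$ has at most $(CR/\eps)^k$ elements.
\end{Lemma}
\begin{proof}
Write $f_0=V_0/D_0$ and $f-f_0=B_f/(D_fD_0)$, where $B_f=V_fD_0-V_0D_f$. On the Hermitian matrix polynomials of degree $2n$ define the seminorm $\|B\|_*=\|K[B/D_0^2;f_0]\|_2$.

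By Proposition~\ref{key}, a pointwise inequality $\chi[g;f_0]\le a\chi[g';f_0]$ implies $\|K[g;f_0]\|_2\le Ca\|K[g';f_0]\|_2$. Together with Assumption~\ref{A}, this gives $\|B_f\|_*\le CR$ on the set in question. We apply the same principle to both terms of
\[
f-f'=\frac{B_f-B_{f'}}{D_fD_0}+\frac{B_{f'}(D_{f'}-D_f)}{D_fD_{f'}D_0}
\]
and obtain
\[
\|S_f-S_{f'}\|_2\le C\big(\|B_f-B_{f'}\|_*+R\sup|D_f-D_{f'}|/D_0\big).
\]
For the seminorm on the right, the pairs $(B_f,D_f)$ lie in a ball of radius $CR$. Their ambient space has a dimension $k$ that depends only on $d,r,n$. A comparison of volumes finishes the proof.
\end{proof}

\begin{Theorem}\label{mle}
Let Assumption~\ref{A} hold and $N\ge N_0$. Let $\hat f\in\mathcal M$ be an estimator whose exact log-likelihood is within $1$ of the supremum over $\mathcal M$. Then
\[
\sup_{f_0\in\mathcal M}\P_{f_0}\big[\Bh(\hat f,f_0)\ge x\big]\le C\ee^{-x/4},\quad x\ge0,
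\]
where $C$ depends only on $d,r,n,L$. In particular, $\mathcal I_N(\hat f,f_0)$ has uniformly exponential tails.
\end{Theorem}
\begin{proof}
Under $\P_{f_0}$ the whitened data $Z$ are standard normal. The log-likelihood ratio against $f_0$ is
\begin{equation}\label{llr}
l(f)=-\KL(S_f)+\tfrac12\big(Z^\top(I-S_f^{-1})Z-\tr(I-S_f^{-1})\big),
\end{equation}
where $\KL(S)=\frac12(\log\det S+\tr(S^{-1}-I))$.

Consider the shell $\mathcal M_x=\{f\in\mathcal M:x\le\Bh(f,f_0)<2x\}$. On it, \eqref{psi} gives $\|S_f-I\|_2\le(1+\lambda_*)\sqrt{8x}$. By Lemma~\ref{extreme}, there is $R\ge1$ such that
\[
\|S_f^{-1}\|\le R,\quad\|S_f-I\|_2\le R\quad\text{on }\mathcal M_x,\qquad\log R\le C\big(1+\log(1+x)+x/N^d\big).
\]
The positive definite matrices satisfying these two bounds form a convex set. On this set the gradient $\frac12S^{-2}(S-I)$ of $\KL$ has Hilbert--Schmidt norm at most $R^3/2$, and inversion is $R^2$-Lipschitz.

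For symmetric $U$ and $|s|\,\|U\|\le1/4$, diagonalization gives $\log\E\exp(s(Z^\top UZ-\tr U))\le2s^2\|U\|_2^2$. The choice $s=1/(4\|U\|_2)$ yields
\begin{equation}\label{chaos}
\P\big[Z^\top UZ-\tr U>4\|U\|_2(1+y)\big]\le\ee^{-y},\quad y\ge0 .
\end{equation}
Consequently, for $f,f'\in\mathcal M_x$,
\begin{equation}\label{incr}
\P_{f_0}\big[l(f)-l(f')>3R^3\|S_f-S_{f'}\|_2(1+y)\big]\le\ee^{-y}.
\end{equation}

For $j\ge0$, let $\mathcal N_j$ be a maximal $2^{-j}/(24R^3)$-separated subset of $\mathcal M_x$ for the distance $\|S_f-S_{f'}\|_2$. By Lemma~\ref{entropy} and the bound on $\log R$, we can choose $x_0$ and $N_0$ such that
\[
\log|\mathcal N_j|\le x/8+jk\qquad\text{for all } x\ge x_0,\ N\ge N_0 .
\]
For $j\ge1$, link each point of $\mathcal N_j$ to a nearest point of $\mathcal N_{j-1}$, and apply \eqref{incr} to these links with $y_j=x+j(k+1)$. The total probability of the exceptional events is at most $\ee^{-7x/8}$. The nets are dense in $\mathcal M_x$ and $l$ is continuous in $S_f$. So outside the exceptional events
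\[
\sup_{\mathcal M_x}l\le\max_{\mathcal N_0}l+\sum_{j\ge1}2^{-j-2}(1+y_j)\le\max_{\mathcal N_0}l+\frac x2,
\]
after increasing $x_0$ if necessary.

For $f\in\mathcal N_0$, Markov's inequality gives
\[
\P_{f_0}[l(f)>-x]\le\ee^{x/2}\,\E\ee^{l(f)/2}=\ee^{x/2-\Bh(f,f_0)}\le\ee^{-x/2}.
\]
Hence $\sup_{\mathcal M_x}l\le-x/2<-1$ with probability at least $1-2\ee^{-3x/8}$. On this event $\hat f\notin\mathcal M_x$, because $l(\hat f)\ge l(f_0)-1=-1$. Summing over the shells $\mathcal M_{2^jx}$ proves the bound for $x\ge x_0$. Smaller $x$ are absorbed into $C$. The last assertion follows from Theorem~\ref{main}.
\end{proof}

As a consequence, maximum likelihood matches any competitor up to a factor $2$ in the error and a change in the confidence level.

\begin{Corollary}\label{optimal}
In the setting of Theorem~\ref{mle}, let $\tau$ map $\mathcal M$ into a metric space, and let $\eps,x>0$. Suppose that some estimator $\hat\tau$ satisfies $\sup_{f\in\mathcal M}\P_f[\mathrm{dist}(\hat\tau,\tau(f))>\eps]<\ee^{-2x}/4$. Then
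\[
\sup_{f\in\mathcal M}\P_f\big[\mathrm{dist}(\tau(\hat f),\tau(f))>2\eps\big]\le C\ee^{-x/4}.
\]
\end{Corollary}
\begin{proof}
If $\mathrm{dist}(\tau(f),\tau(f'))>2\eps$, then $\hat\tau$ yields a test of $f$ against $f'$ whose error probabilities sum to less than $\ee^{-2x}/2$. For every test this sum is at least $\int\min(\dd\P_f,\dd\P_{f'})\ge\frac12\ee^{-2\Bh(f,f')}$. Hence $\Bh(f,f')>x$, and Theorem~\ref{mle} applies.
\end{proof}

\begin{Example}
Let $f_\theta=|H_\theta|^2$ with $H_\theta(\om)=1+\theta_1\ee^{\ii\om_1}+\theta_2\ee^{\ii\om_2}$, and let $\theta$ range over a small neighborhood of $\theta_0=(1,1)$. All these moving average fields on $\Z^2$ are non-invertible. The function $H_{\theta_0}$ vanishes at $\pm(2\pi/3,-2\pi/3)$ and is a local diffeomorphism into $\C$ there. At these two points $|H_\theta-H_{\theta_0}|\asymp\delta:=\|\theta-\theta_0\|$.

At distance $\rho$ from the zeros we have $\chi\le C\min\{1,\delta/\rho\}$. If $C\delta\le\rho\le c$, then $\chi\ge c\delta/\rho$ in a sector of fixed opening. Summing over cells gives, for large $N$,
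\[
\mathcal I_N(f_\theta,f_{\theta_0})\asymp N^2\delta^2\log\min\{N,1/\delta\}.
\]
By Theorems~\ref{main} and \ref{mle}, the optimal rate is $N^{-1}(\log N)^{-1/2}$, and maximum likelihood attains it. This is faster than the usual rate $N^{-1}$.
\end{Example}

\section{Application to causal CARMA random fields}\label{s5}

Let $d\ge2$, and let $\Lambda$ in \eqref{causal} be Gaussian white noise with variance one. The matrix $A_i$ is the companion matrix of a real monic polynomial $a_i$ of degree $p$ whose roots have negative real parts. The vector $b=(b_0,\dots,b_{p-1})^\top$ is identified with the polynomial $b(z)=b_0+\dots+b_qz^q$, where $q<p$. We normalize $b_q>0$, since $b$ and $-b$ give the same law. Constants may now depend on the models under consideration. The spectral density is
\[
f(\om)=(2\pi)^{-d}|H(\ii\om)|^2,\qquad H(z)=b^\top(z_1-A_1)^{-1}\cdots(z_d-A_d)^{-1}e_p
\]
(cf.\ Section~2 of \cite{KP}). It belongs to some $\mathcal R(n,\ell)$, with $D=\prod_i|a_i(\ii\om_i)|^2$. We put
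\[
m=p-q,\qquad h_j=b/a_j,\qquad\zeta=b_{q-1}/b_q+\tr A_1\quad(b_{-1}=0),
\]
so that $h_1(z)=b_qz^{-m}(1+\zeta/z+O(z^{-2}))$. For nonempty $J\subset\{1,\dots,d\}$, let $H_J$ be obtained from $H$ by deleting the resolvents with index outside $J$.

\begin{Lemma}\label{transfer}
\begin{enumerate}
\item[(a)] $H(z)\prod_{i\notin J}z_i\to H_J(z)$ as $z_i\to\infty$ for all $i\notin J$. Moreover, $H_{\{j\}}=h_j$ and $H_J\not\equiv0$.
\item[(b)] For $j>1$,
\[
H_{\{1,j\}}(z)=\frac{a_1(z_j)}{a_j(z_j)}\cdot\frac{h_1(z_j)-h_1(z_1)}{z_1-z_j}.
\]
\item[(c)] Let $s_k(x)=\sum_{\alpha_1+\dots+\alpha_d=k}x^\alpha$. If all $|z_i|$ are large, then
\[
z_1\cdots z_dH(z)=b_qs_{m-1}(1/z_1,\dots,1/z_d)+\Psi(1/z_1,\dots,1/z_d),
\]
where $\Psi$ is analytic near $0$, jointly with the parameters, and has only terms of total degree at least $m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
With $v(z)=(1,z,\dots,z^{p-1})^\top$ we have $(z-A_j)v(z)=a_j(z)e_p$. This and $z(z-A_i)^{-1}\to I$ prove (a). For (b), apply $b^\top(z_1-A_1)^{-1}$ to the identity
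\[
(z_1-A_1)v(z_j)=(z_1-z_j)v(z_j)+a_1(z_j)e_p .
\]
For (c), expand the resolvents in Neumann series. Since $A_ie_k\in e_{k-1}+\R e_p$ for $k\ge2$, the number $b^\top A_1^{\alpha_1}\cdots A_d^{\alpha_d}e_p$ equals $0$ if $\sum\alpha_i<m-1$ and $b_q$ if $\sum\alpha_i=m-1$.
\end{proof}

\subsection{Identifiability from a bounded window}

We call a model \emph{minimal} if $b,a_1,\dots,a_d$ have no common root. A second model, possibly of different orders, is marked by primes.

\begin{Theorem}\label{classify}
Let two minimal Gaussian causal CARMA random fields be observed on a nonempty bounded open subset of $\R^d$.
\begin{enumerate}
\item[(a)] If $d\ge3$, they are equivalent if and only if $b=b'$ and $a_j=a_j'$ for all $j$.
\item[(b)] If $d=2$, they are equivalent if and only if $|h_j|=|h_j'|$ on $\ii\R$ for $j=1,2$ and, in case $m$ is even, $\zeta^2=\zeta'^2$.
\end{enumerate}
In all other cases they are orthogonal.
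\end{Theorem}
\begin{proof}
By Corollary~\ref{equiv} we may take $T=2\pi$, so that the cells are unit cubes. Suppose that the fields are equivalent. Then $\med_Q\chi\to0$ as $\om_Q\to\infty$. Let $J$ be a proper nonempty subset of $\{1,\dots,d\}$. Keep the $J$-coordinates of $Q$ fixed and send the others to infinity. By Lemma~\ref{transfer}(a), $\chi$ converges almost everywhere on the translated cell to
\[
\frac{\big||H_J|^2-|H_J'|^2\big|}{|H_J|^2+|H_J'|^2}.
\]
This is the modulus of a rational function. Its median is zero only if it vanishes identically. Hence $|H_J|=|H_J'|$ on the imaginary axes. In particular $|h_j|=|h_j'|$ for all $j$, which implies $m=m'$, equal leading coefficients, and $|a_1/a_j|=|a_1'/a_j'|$.

(a) For $d\ge3$ we may take $J=\{1,2\}$. By Lemma~\ref{transfer}(b),
\[
|h_1(\ii\om_1)-h_1(\ii\om_2)|=|h_1'(\ii\om_1)-h_1'(\ii\om_2)|\quad\text{for all }\om_1,\om_2 .
\]
The planar curves $h_1(\ii\,\cdot)$ and $h_1'(\ii\,\cdot)$ thus have the same scalar products and differ by an orthogonal map. So $h_1'(z)$ is a constant multiple of $h_1(z)$ or of $h_1(-z)$. The second case is impossible, because both $h_1$ and $h_1'$ have poles, all in the left half-plane. The leading coefficients now give $h_1'=h_1$.

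The quotient $h_j/h_1=a_1/a_j$ has its zeros and poles in the open left half-plane and tends to $1$ at infinity. It is therefore determined by its modulus on $\ii\R$, and $h_j'=h_j$ for all $j$. By minimality, $b$ is a least common denominator of the functions $1/h_j$. As the $a_j$ are monic, all parameters agree. The converse is trivial.

(b) Let $d=2$ and $|h_j|=|h_j'|$ for $j=1,2$. By Lemma~\ref{transfer}(b),
\[
\chi=\frac{|G-G'|}{G+G'},\qquad G(\om)=|h_1(\ii\om_1)-h_1(\ii\om_2)|^2 .
\]
We have to decide whether the medians are square summable. Fix a large integer $R$. If $|\om_2|\le R$ and $|\om_1|\to\infty$, then both $G$ and $G'$ equal $|h_1(\ii\om_2)|^2+O(1/|\om_1|)$. The medians in this strip are $O(1/|\om_1|)$ and hence square summable. The strip $|\om_1|\le R$ is symmetric.

Now let $|\om_1|,|\om_2|\ge R$. Put $x=1/\om_1$, $y=1/\om_2$ and $\mu=\max\{|x|,|y|\}$. We can write
\[
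h_1(\ii/x)=b_q\,\ii^{-m}s(x)^m\ee^{\ii\varphi(x)},
\]
where $s(x)=x+O(x^3)$ and $\varphi(x)=-\zeta x+O(x^3)$ are real, odd and analytic. The function $s$ is the same in both models. We have $4\sin^2\frac{\varphi(x)-\varphi(y)}2=(x-y)^2(\zeta^2+O(\mu^2))$, and therefore
\begin{equation}\label{G}
\frac{G}{b_q^2(x-y)^2}=\Big(\frac{s(x)^m-s(y)^m}{x-y}\Big)^2+s(x)^ms(y)^m\big(\zeta^2+O(\mu^2)\big).
\end{equation}
The first term is common to both models.

If $m$ is odd, the first term is $\asymp\mu^{2m-2}$. The second is $O(|xy|^m)=O(|xy|\mu^{2m-2})$. So $\chi=O(|xy|)$, which is square summable over the cells.

If $m$ is even, the second term is nonnegative and the first is $\asymp(x+y)^2\mu^{2m-4}$. Suppose that $\zeta^2=\zeta'^2$. Since $x+y=(\om_1+\om_2)xy$,
\[
\chi\le C\frac{|xy|^m\mu^2}{(x+y)^2\mu^{2m-4}}\le\frac{C\mu^2}{(\om_1+\om_2)^2}.
\]
The medians are then $O(\mu^2(1+|\om_1+\om_2|)^{-2})$, which is square summable. Suppose finally that $\zeta^2\ne\zeta'^2$. Let $\om_1\to\infty$ while $u=\om_1+\om_2$ stays bounded. The right side of \eqref{G} is $x^{2m}(m^2u^2/4+\zeta^2+o(1))$. Hence $\chi$ is bounded away from zero on infinitely many cells, and the fields are orthogonal.
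\end{proof}

\begin{Example}
For planar CARMA$(2,1)$ fields we have $m=1$. Reversing the sign of $b_0/b_1\neq0$ in a minimal model gives an equivalent field. The spectral density does change, as the argument for (a) shows. This applies to the model fitted to the cosmic microwave background in Section~7 of \cite{KP}. No increase in resolution on the same patch of sky can determine the relative sign of its two coefficients with certainty. For CARMA$(3,1)$ fields we have $m=2$. The same reversal changes $\zeta^2$, because $\tr A_1<0$, and the two fields are orthogonal.
\end{Example}

\subsection{Estimation on a lattice}

We fix $p$ and $q$ and use the parameter $\theta=(\sigma,\eta)$. Here $\sigma=b_q$, and $\eta$ collects the non-leading coefficients of $b/b_q,a_1,\dots,a_d$. Let $\Theta$ be a compact set of admissible parameters. The field is observed on $\{\Delta,\dots,N\Delta\}^d$. The sampled field has spectral density $\Delta^{-d}f^\Delta_\theta(\cdot/\Delta)$, where
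\[
f_\theta^\Delta(\om)=\sum_{k\in\Z^d}f_\theta(\om+2\pi k/\Delta).
\]

\begin{Lemma}\label{sampled}
Let $T>0$. For $\Delta\le1$ and $N\Delta\ge T$, the sampled models with $\theta\in\Theta$ satisfy Assumption~\ref{A}, with $n=p$ and with $L$ depending only on $\Theta$ and $T$.
\end{Lemma}
\begin{proof}
Let $\mathsf B_i$ be the backward shift by $\Delta$ in direction $i$. Apply the filter $\prod_i\det(I-\mathsf B_i\ee^{A_i\Delta})$ to $Y$, as in the sampling results of \cite{Ph}. By the Cayley--Hamilton theorem, the kernel of the filtered field is supported in $[0,p\Delta]^d$. Its sampled spectral density is thus a polynomial of degree $p$, and we may take
\[
D_\theta(\om)=\prod_i\big|\det(I-\ee^{-\ii\om_i}\ee^{A_i\Delta})\big|^2 .
\]
The eigenvalues $\lambda$ of the $A_i$ range over a compact subset of the open left half-plane. For $|\om_i|\le\pi$, the factor $|1-\ee^{\lambda\Delta-\ii\om_i}|$ is at least $c\Delta$ and differs from $|1-\ee^{-\ii\om_i}|$ by at most $C\Delta$. So it is $\asymp\Delta+|\om_i|$. Hence the $D_\theta$ are mutually comparable, and $|\partial_i\log D_\theta|\le C/\Delta\le CN/T$.
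\end{proof}

Theorem~\ref{mle} and Corollary~\ref{optimal} therefore hold for causal CARMA fields under infill, increasing-domain and mixed sampling alike. We conclude by computing the rates for a fixed window. Call $\theta$ \emph{regular} if $b(z)$ has no common root with $b(-z)$, $a_j(z)$ or $a_j(-z)$ for any $j$.

\begin{Theorem}\label{infill}
Let $N\Delta=T$ be fixed and $N\to\infty$. Let $\theta_0$ be a regular interior point of $\Theta$, and assume that no other point of $\Theta$ gives an equivalent field on $(0,T)^d$. Put $R_N=\mathrm{diag}(N^{d/2},N^{(d-1)/2},\dots,N^{(d-1)/2})$. Let $J_N$ be the Fisher information at $\theta_0$ for the local parameter $R_N(\theta-\theta_0)$.

Then the eigenvalues of $J_N$ are bounded away from $0$ and $\infty$ for large $N$, the model is locally asymptotically normal, and the maximum likelihood estimator satisfies
\[
J_N^{1/2}R_N(\hat\theta_N-\theta_0)\stackrel d\to\mathcal N(0,I).
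\]
\end{Theorem}

The estimator is thus asymptotically efficient. By the proof of Theorem~\ref{classify}, the assumption on $\Theta$ is automatic for $d\ge3$. For $d=2$ it holds, for instance, if every $b$ occurring in $\Theta$ has all its roots in the left half-plane.

\begin{proof}
We write $S_\theta=(\sigma/\sigma_0)^2(I+E(\eta))$, where $E(\eta_0)=0$. The $\eta$-derivatives of the sampled density are rational, with powers of $D_\theta$ as denominators, so Proposition~\ref{key} applies to them. In the frequency scale of $f^\Delta_\theta$ the cells have the fixed side $2\pi/T$. We represent them with centers $|\om_Q|\le\pi/\Delta$.

\emph{Step 1.} We show that, for $\eta$ near $\eta_0$ and derivatives $\partial^\alpha_\eta$ of order one or two,
\begin{equation}\label{upper}
\|\partial_\eta^\alpha E(\eta)\|\le C,\qquad\|\partial_\eta^\alpha E(\eta)\|_2\le CN^{(d-1)/2}.
\end{equation}
Let $H_\eta$ be the transfer function with $\sigma=1$, evaluated at $\ii\om$, and let $H_0=H_{\eta_0}$. Put
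\[
w=1+\min_i|\om_i|,\qquad e(\om)=w^{-m}\prod_i(1+|\om_i|)^{-1}.
\]
Then $|H_\eta-H_0|+|\partial_\eta^\alpha H_\eta|\le Ce$. For large $w$ this follows from Lemma~\ref{transfer}(c), whose leading term does not depend on $\eta$. For bounded $w$ it follows from $\|(\ii\om_i-A_i)^{-1}\|\le C/(1+|\om_i|)$.

On our cells, $1+|\om_i+2\pi k_i/\Delta|\ge c(1+|k_i|)(1+|\om_i|)$. Hence $\sum_ke(\om+2\pi k/\Delta)^2\le Ce(\om)^2$. The Cauchy--Schwarz inequality now gives
\[
|\partial_\eta^\alpha f^\Delta_{\sigma_0,\eta}|\le C\big((f^\Delta_{\theta_0})^{1/2}e+e^2\big).
\]
We also have $f^\Delta_{\theta_0}\ge c|H_0|^2$. Apply Lemma~\ref{poly}(b) to the numerator of $H_0$. It follows that the medians belonging to $\partial_\eta^\alpha E$ are at most $C(t_Q+t_Q^2)$, where $t_Q=e(\om_Q)/\|H_0\|_Q$. So \eqref{upper} follows from
\begin{equation}\label{tQ}
\sup_Qt_Q\le C,\qquad\sum_Qt_Q^2\le CN^{d-1}.
\end{equation}

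Fix a large $R$. There are $O(N^{d-1})$ cells with $w(\om_Q)\le R$, and $t_Q$ is bounded on them. Otherwise we could find a sequence of such cells with $t_Q\to\infty$, in which the coordinates in a nonempty set $J$ are constant and the others tend to infinity. By Lemma~\ref{transfer}(a), $H_J$ would then vanish on a cube, which is impossible.

It remains to treat $w(\om_Q)>R$. Suppose that the first coordinate of $\om_Q$ has the smallest modulus; the other cases are identical. Fix the remaining coordinates of $\om_Q$, and let $w'$ be their smallest modulus. It suffices to show that the sum of $t_Q^2$ along this line of cells is bounded. By Lemma~\ref{transfer}(c), the real function $\Phi=\mathrm{Re}\big(\ii^{m-1}H_0\prod_i(\ii\om_i)\big)$ satisfies
\[
\Phi=s_{m-1}(1/\om)+O(w^{-m}),\qquad
\partial_1\Phi=-\om_1^{-2}(\partial_1s_{m-1})(1/\om)+O(w^{-m-1}),
\]
where $1/\om=(1/\om_1,\dots,1/\om_d)$. Moreover, $t_Q\le Cw^{-m}/\|\Phi\|_Q$.

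With independent standard exponential variables $X_i$ we have $k!\,s_k(x)=\E(\sum_ix_iX_i)^k$. Therefore $s_k(x)\ge c|x|^k$ for even $k$, which is a theorem of Hunter \cite{Hu}. Differentiating shows that $\partial_1s_k(x)\ge c|x|^{k-1}$ for odd $k$.

If $m$ is odd, or if $|\om_{Q,1}|\le\eps w'$ for a small fixed $\eps$, then $|\Phi|\ge cw^{1-m}$. In this case $t_Q\le C/w$, which is square summable along the line. Otherwise $m$ is even and $\om_1$ ranges over two intervals on which $w\asymp w'$. On each of them $\Phi$ is monotone, with $|\partial_1\Phi|\ge c(w')^{-m}$. The $j$-th cell from the minimum of $|\Phi|$ then has $t_Q\le C/(1+j)$. This proves \eqref{tQ}.

\emph{Step 2.} We show that, for large $N$ and all real $a$ and $v$,
\begin{equation}\label{lower}
\|aI+v\cdot\nabla E(\eta_0)\|_2\ge c\big(N^{d/2}|a|+N^{(d-1)/2}\|v\|\big).
\end{equation}
Let $(a,v)$ be a unit vector and fix $j$. Consider the cells on which $0\le\om_j\le2\pi/T$ and $1\le\Delta|\om_i|\le3$ for $i\ne j$. Their number is $\asymp N^{d-1}$. On them, all aliases of $\om_i$ with $i\ne j$ have modulus at least $1/\Delta$. Expanding the corresponding resolvents gives
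\[
f^\Delta_\theta(\om)=(2\pi)^{-d}\big(|h_j(\ii\om_j)|^2+O(\Delta)\big)\prod_{i\ne j}\sum_{k\in\Z}(\om_i+2\pi k/\Delta)^{-2},
\]
and the error term remains $O(\Delta)$ after differentiation in $\eta$. By regularity, $h_j$ has no zero on $\ii\R$. The function $\chi$ belonging to $aI+v\cdot\nabla E$ therefore equals $|g_j(\ii\om_j)|+O(\Delta)$ on these cells, where
\[
g_j(z)=a+\frac{\dot b(z)}{b(z)}+\frac{\dot b(-z)}{b(-z)}-\frac{\dot a_j(z)}{a_j(z)}-\frac{\dot a_j(-z)}{a_j(-z)}
\]
and dots denote derivatives in direction $v$. The four fractions are proper, and their denominators are pairwise coprime. So the $g_j$ cannot all vanish identically. By compactness of the unit sphere, the largest of the $d$ medians of $|g_j|$ is bounded below.

Proposition~\ref{key} now shows that the left side of \eqref{lower} is at least $cN^{(d-1)/2}(|a|+\|v\|)$. By \eqref{upper} it is also at least $N^{d/2}|a|-CN^{(d-1)/2}\|v\|$. A convex combination of these two bounds gives \eqref{lower}.

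\emph{Step 3.} We prove that $R_N(\hat\theta_N-\theta_0)$ is tight. Write $\Bh_N(\theta)$ for the Bhattacharyya distance between the laws of the sample under $\theta$ and $\theta_0$. By Theorem~\ref{mle} and Lemma~\ref{sampled}, $\Bh_N(\hat\theta_N)$ is tight.

Suppose that $\theta_N\to\theta^*\ne\theta_0$. By assumption and Theorem~\ref{main}, the fields with parameters $\theta^*$ and $\theta_0$ are orthogonal on the window. So their marginals on suitable finite sets have arbitrarily large Bhattacharyya distance. Such a set can be approximated by lattice points. The covariance is jointly continuous in the parameter and the lag, and the limiting covariance matrices are nonsingular. Since marginalization can only decrease the distance, $\Bh_N(\theta_N)\to\infty$. By compactness of $\Theta$, the estimator is consistent.

In a small fixed neighborhood of $\theta_0$, \eqref{upper} gives $\|S_\theta-I\|\le1/2$. There \eqref{psi}, \eqref{upper}, \eqref{lower} and Taylor's formula yield
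\[
\Bh_N(\theta)\asymp\|S_\theta-I\|_2^2\asymp\|R_N(\theta-\theta_0)\|^2 .
\]
Tightness follows.

\emph{Step 4.} Let $\theta=\theta_0+R_N^{-1}u$, with $u$ in a compact set, and let $E_i=\partial S_\theta/\partial u_i$ at $u=0$. Then $(J_N)_{ij}=\frac12\tr E_iE_j$. The bounds on the eigenvalues of $J_N$ are \eqref{upper} and \eqref{lower}.

By \eqref{upper} we have $\|E_i\|\to0$. Also by \eqref{upper}, both $S_\theta-I$ and $I-S_\theta^{-1}$ equal $\sum_iu_iE_i$ up to a remainder that vanishes at $u=0$ and whose Lipschitz constant for $\|\cdot\|_2$ tends to zero. In \eqref{llr} we therefore have $\KL(S_\theta)=\frac12u^\top J_Nu+o(1)$. The remainder in the quadratic form is $o_{\P}(1)$ uniformly in $u$, by \eqref{chaos} and chaining over dyadic grids. Thus, uniformly on compact sets,
\[
l(f_\theta)=u^\top\xi_N-\tfrac12u^\top J_Nu+o_{\P}(1),\qquad(\xi_N)_i=\tfrac12(Z^\top E_iZ-\tr E_i).
\]
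The vector $\xi_N$ has covariance $J_N$. Every linear combination of its components is a weighted sum of independent centered $\chi^2_1$ variables, with weights tending to zero uniformly. Lyapunov's theorem gives $J_N^{-1/2}\xi_N\stackrel d\to\mathcal N(0,I)$, which is local asymptotic normality. Finally, we compare the likelihood at $\hat\theta_N$ with its value at $u=J_N^{-1}\xi_N$. By Step 3, this gives $R_N(\hat\theta_N-\theta_0)=J_N^{-1}\xi_N+o_{\P}(1)$.
\end{proof}

\end{document}
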